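\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\QM}{\widetilde{\mathcal{M}}}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Quasi-Modular Forms on Hermitian Symmetric Domains, Elliptic Operators, and Eigenforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
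\maketitle

\begin{abstract}
Zemel showed that a quasi-modular eigenfunction of the hyperbolic Laplacian is a modular eigenform plus the image of a meromorphic quasi-modular form under weight raising operators. We prove that on every irreducible Hermitian symmetric domain, and in every weight, a quasi-modular solution of any single elliptic invariant equation is modular up to a nearly holomorphic form. We deduce a description of all the generalized eigenspaces of the Laplacian, and find exactly when weight raising operators suffice for it. Zemel's description of the eigenfunctions holds in all weights only in dimension 1.
\end{abstract}

\section*{Introduction}

The quasi-modular forms of Kaneko and Zagier \cite{KZ} are the holomorphic parts of nearly holomorphic modular forms in the sense of Shimura \cite{Sh1}. Their transformation law also makes sense for functions that are not holomorphic. In this generality Zemel \cite{Ze1} identified the quasi-modular forms of weight $k$ with the finite sums $\sum_{d}F_{d}/(-2iy)^{d}$, in which $F_{d}$ is modular of weight $k-2d$. The sequel \cite{Ze2} studies two actions of $\mathfrak{sl}_{2}$ on these functions and finds the eigenfunctions of the two resulting Laplacians. Its main theorem concerns the usual Laplacian of weight $k$, acting on forms that may have poles. An eigenform with eigenvalue $\lambda$ is modular unless $\lambda=j(k-1-j)$ for some $j\in\mathbb{N}=\{0,1,\ldots\}$, and in that case it is the sum of a modular eigenform and the $j$-fold raising of a meromorphic quasi-modular form.

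In several variables there is a developed theory of forms that are assumed from the start to be nearly holomorphic or nearly meromorphic. Shimura \cite{Sh2} expressed them through weight raising operators in large weights, and finer structure theorems for Siegel modular forms appear in \cite{PSS} and \cite{H}. The associated quasi-modular forms are studied in \cite{KPSW} for symplectic groups and in \cite{OW} for orthogonal groups. The theorem of \cite{Ze2} is of a different kind, since near holomorphicity is part of its conclusion. We know of no earlier version of it in several variables.

Our first result, Theorem \ref{rigid}, holds for every irreducible Hermitian symmetric domain, every Zariski dense discrete group, and every scalar or vector-valued weight. It states that \emph{a quasi-modular form annihilated by one elliptic invariant differential operator, of any order, is the sum of a modular form and a nearly holomorphic quasi-modular form}. This covers every non-zero polynomial in the Laplacian, and hence the quasi-modular counterparts of the polyharmonic forms of \cite{LR} and \cite{ABR}. The symbol of the operator has to be invertible in just one direction, and this condition on the symbol cannot be weakened in general (Remark \ref{sharp}).

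Theorem \ref{main} then describes all the generalized eigenspaces of the Laplacian. Each of them is spanned by modular forms and by explicit lifts of holomorphic (or meromorphic) quasi-modular forms. For the eigenvalues that we call regular, the lifts can be replaced by weight raising operators, and the statement of \cite{Ze2} holds verbatim, both for eigenforms and for generalized eigenforms. When poles are allowed, it fails for the generalized eigenforms of every irregular eigenvalue. In scalar weights both the eigenvalues and the regularity condition are given by closed formulae.

It is natural to ask whether the statement of \cite{Ze2} nevertheless holds for true eigenforms in all weights, as it does on the upper half-plane. Theorem \ref{counter} disproves this on every irreducible domain of dimension at least 2. A weaker statement, that an eigenform is a modular eigenform plus a nearly meromorphic eigenform, does hold in all weights on complex balls and on Lie balls of odd dimension, including the Siegel space of genus 2 (Theorem \ref{split}). This contains the theorem of \cite{Ze2} with its delicate weights. On the other domains, for irregular eigenvalues, we prove only that the two summands are generalized eigenforms. We do not know whether poles always allow them to be true eigenforms, but without poles they need not be (Remark \ref{nopoles}).

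The proof in \cite{Ze2} starts from the Cauchy--Riemann equation for the top component of an eigenform and solves a recursion for the other components. Here we write the quasi-modular forms as a tensor product of two modules, and show that the top component satisfies an overdetermined system of finite type. A related phenomenon is the theorem of Kobayashi and Oshima \cite{KO}, that a tensor product of two infinite-dimensional irreducible $(\g,K)$-modules is discretely decomposable only if they are simultaneously highest weight modules. We do not use that theorem, since one of our factors has no finiteness properties and only one equation is imposed.

\smallskip

The paper has two sections. Section \ref{Ops} sets up the quasi-modular forms and the operators acting on them. Section \ref{Eig} proves the results above, and ends with the analogue of the second Laplacian of \cite{Ze2}.

\section{Operators on Quasi-Modular Forms in Several Variables \label{Ops}}

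This section translates quasi-modularity and the weight changing operators into the language of modules.

\subsection{Quasi-Modular Forms on Hermitian Symmetric Domains}

Let $\D=G/K$ be an irreducible Hermitian symmetric domain of dimension $n$ and rank $r$. We take $G$ connected and simply connected, so that arbitrary complex weights are allowed. The complexified Lie algebra is $\g=\p_{+}\oplus\kk\oplus\p_{-}$, and a central element $Z$ of $\kk$ acts on $\p_{\pm}$ by $\pm1$. Let $\langle\cdot,\cdot\rangle$ be the invariant form on $\g$ for which long roots have squared length 2, and let $X_{i}\in\p_{+}$ and $Y_{i}\in\p_{-}$ be dual bases. We write $S_{\pm}=\bigoplus_{j}S_{\pm}^{j}$ for the symmetric algebra of $\p_{\pm}$. It is a subalgebra of $U(\g)$, and also the algebra of polynomials on $\p_{\mp}$. Let $G_{\C}$ be the adjoint group of $\g$, and let $K_{\C}$ be the simply connected complex group with Lie algebra $\kk$.

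A \emph{weight} is a finite-dimensional semisimple representation $V$ of $K$, extended holomorphically to $K_{\C}$. The character $\chi=\langle Z,\cdot\rangle$ of $\kk$ satisfies $\chi([X,Y])=\langle X,Y\rangle$ for $X\in\p_{+}$ and $Y\in\p_{-}$. The \emph{scalar weight} $k\in\C$ is the character $\C_{k}$ with differential $k\chi$. A \emph{module} is a $\g$-module with a compatible action of $K$ under which it is a sum of weights. For a module $B$ and a weight $V$ we put
\[B[V]=\Hom_{K}(V,B)\qquad\text{and}\qquad V_{j}=S_{-}^{j}\otimes V.\]

Choose $c\in G_{\C}$ such that $cG$ lies in the open cell $e^{\p_{+}}K_{\C}e^{\p_{-}}$ of $G_{\C}$. The choice $c=1$ gives the bounded realization of $\D$ in $\p_{+}$, and a Cayley transform gives an unbounded one. For $g,\gamma\in G$ and $z\in\D$ write
\[cg=e^{z(g)}\kappa(g)e^{\xi(g)}\qquad\text{and}\qquad c\gamma c^{-1}e^{z}=e^{\gamma z}J(\gamma,z)e^{T(\gamma,z)},\]
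where $\kappa$ and $J$ are lifted continuously to $K_{\C}$, with $J(1,z)=1$. For $z=z(g)$ we get
\begin{equation}
\kappa(\gamma g)=J(\gamma,z)\kappa(g),\qquad\xi(\gamma g)=\xi(g)+\Ad\big(\kappa(g)\big)^{-1}T(\gamma,z). \label{cocycle}
\end{equation}
The function $w=\Ad(\kappa)\xi$ depends only on $z$. On the upper half-plane, with the usual factor of automorphy $j_{\gamma}$, the element $J$ acts on $\C_{k}$ by $j_{\gamma}^{-k}$, and we have $T=j_{\gamma}'/j_{\gamma}$ and $w=\frac{1}{-2iy}$.

Fix a subgroup $\Gamma\leq G$ whose image in $G_{\C}$ is discrete and Zariski dense (for example, a lattice), and a finite-dimensional representation $\rho$ of $\Gamma$ on $V_{\rho}$. We work in one of two classes of functions. The \emph{smooth class} is $C^{\infty}(\D)$. A function in the \emph{singular class} is smooth outside a proper $\Gamma$-stable analytic subset, and each of its partial derivatives becomes bounded near any given point of $\D$ after multiplication by some non-zero holomorphic germ. In the singular class the word ``holomorphic'' is therefore to be read as ``meromorphic''. Statements apply to both classes unless one is specified, and no conditions at cusps are imposed.

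\begin{defn}
A function $f:\D\to\Hom(V,V_{\rho})$ is a \emph{quasi-modular form} of weight $V$ if there is a polynomial $\Phi(z,T)$ in $T\in\p_{-}$, with coefficients in our class, such that
\[\rho(\gamma)^{-1}f(\gamma z)J(\gamma,z)=\Phi\big(z,T(\gamma,z)\big)\qquad\text{for all }\gamma\in\Gamma.\]
The degree of $\Phi$ is the \emph{depth} of $f$, and forms of depth 0 are \emph{modular}. A function is \emph{nearly holomorphic} if it is a polynomial in $w$ with holomorphic coefficients. We denote the spaces of modular and quasi-modular forms by $\M_{V}\subseteq\QM_{V}$. The superscripts $hol$ and $nh$ indicate the holomorphic and the nearly holomorphic forms.
\end{defn}

We lift $f$ to $G$ by $\hat{f}(g)=f\big(z(g)\big)\kappa(g)$, and let $\g$ and $K$ act on functions on $G$ from the right. An element $Y\in\p_{-}$ annihilates $z$ and $\kappa$, and $Y\xi=Y$. As is well known \cite{Sh1,Sh2}, $f$ is holomorphic if and only if $\p_{-}\hat{f}=0$, and nearly holomorphic if and only if $S_{-}^{j}\hat{f}=0$ for some $j$. The functions $g\mapsto\hat{f}(g)v$, for modular forms $f$ of all weights, span a module $\A$ with $\A[V]=\M_{V}$. The elements annihilated by some $S_{-}^{j}$ form a submodule $\A^{nh}$.

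Let $N=\bigoplus_{d}N_{d}$ be the graded algebra of polynomials $\nu$ on $\p_{-}$. Through $e^{z}\kappa e^{\eta}\mapsto\nu(\eta)$, these are the regular functions on the open cell that are left invariant under $e^{\p_{+}}K_{\C}$. Right differentiation thus makes $N$ a module. In it $Y\in\p_{-}$ acts as the derivative $\partial_{Y}$, and $Z$ acts on $N_{d}$ by $d$, so that $\p_{\pm}N_{d}\subseteq N_{d\pm1}$. The constants form a submodule $\C$. The next result extends the isomorphism of \cite{Ze1} (see \cite{OW} for holomorphic forms on orthogonal groups).

\begin{prop}
The map $\phi\otimes\nu\mapsto\phi\cdot\nu(\xi)$ is an injective homomorphism of modules from $\A\otimes N$ to functions on $G$. It gives identifications
\[\QM_{V}=(\A\otimes N)[V],\qquad\M_{V}=(\A\otimes\C)[V],\qquad\QM_{V}^{nh}=(\A^{nh}\otimes N)[V].\] \label{tensor}
\end{prop}

\begin{proof}
The map is a homomorphism by the Leibniz rule. For fixed $g$ the set $c\Gamma g$ is Zariski dense in the open cell, so the points $\xi(\gamma g)$ are Zariski dense in $\p_{-}$. View an element of $\A\otimes N$, or of $(\A\otimes N)[V]$, as a function $F(g,\eta)$ that is polynomial in $\eta\in\p_{-}$ and satisfies $F(\gamma g,\eta)=\rho(\gamma)F(g,\eta)$. Its image $\hat{f}(g)=F\big(g,\xi(g)\big)$ satisfies
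\begin{equation}
\rho(\gamma)^{-1}\hat{f}(\gamma g)=F\big(g,\xi(\gamma g)\big), \label{Feq}
\end{equation}
so that density gives injectivity. By Equation \eqref{cocycle}, the substitution
\begin{equation}
F(g,\eta)=\Phi\Big(z(g),\Ad\big(\kappa(g)\big)\big(\eta-\xi(g)\big)\Big)\kappa(g) \label{FPhi}
\end{equation}
turns Equation \eqref{Feq} into the definition of quasi-modularity.

Conversely, given $f$ and $\Phi$, define $F$ by Equation \eqref{FPhi}. Two applications of Equation \eqref{Feq} show that $F(\gamma'g,\eta)=\rho(\gamma')F(g,\eta)$ at all the points $\eta=\xi(\gamma\gamma'g)$, hence for every $\eta$. Thus the part of $F$ of degree $d$ in $\eta$ is a modular form of weight $V_{d}$, and $F\in(\A\otimes N)[V]$. This proves the first two identifications.

Every element of $\A^{nh}\otimes N$ is annihilated by some $S_{-}^{j}$. If an element of $\A\otimes N$ is annihilated by $S_{-}^{j}$, then its top component lies in $\A^{nh}\otimes N_{d}$. Subtracting it and using induction on $d$ proves the third identification.
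\end{proof}

To show that our results are sharp we need a supply of meromorphic forms. The classical theory of Poincar\'{e} series \cite{C} provides, for any discrete group acting on $\D$, a holomorphic modular form $s\neq0$ of some scalar weight $\ell>0$ with trivial representation. It also provides invariant meromorphic functions $t_{1},\ldots,t_{n}$ with $dt_{1}\wedge\ldots\wedge dt_{n}\neq0$. Integrate $\chi$ to a homomorphism $K_{\C}\to\C$, and put
\begin{equation}
\psi_{0}=\chi\circ\kappa,\qquad\psi=\tfrac{1}{\ell}\log\hat{s}=\psi_{0}+\tfrac{1}{\ell}\log s. \label{psi}
\end{equation}
The derivatives of $\psi$ are single-valued and $\Gamma$-invariant. The $\kk$-component of $\Ad(e^{\xi})X$ is $[\xi,X]$, so that $X\psi_{0}=-\langle X,\xi\rangle$ for $X\in\p_{+}$. As in \cite{KPSW}, the logarithmic derivative of $s$ will play the role of $E_{2}$.

\begin{lem}
In the singular class the following assertions hold.
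\begin{enumerate}[$(i)$]
\item There is a meromorphic quasi-modular form $\epsilon$ of weight 0, trivial representation, and depth exactly 1.
\item If $V$ is irreducible and $\M_{V}^{hol}\neq0$, then every non-zero subrepresentation $U\subseteq V_{j}$ is the weight of a meromorphic quasi-modular form that is not modular.
\end{enumerate} \label{exist}
\end{lem}

\begin{proof}
We have $X(\psi-\psi_{0})=X\psi+\langle X,\xi\rangle$. Hence $\frac{1}{\ell}d\log s$ is quasi-modular of weight $\p_{+}$, with the part $\langle X,\eta\rangle$ in degree 1. The vector fields $v_{i}=\partial/\partial t_{i}$ are meromorphic modular forms of weight $\p_{-}$, and $\epsilon=v_{1}(\log s)$ proves part $(i)$.

Take $0\neq\phi\in\M_{V}^{hol}$. The products $v_{i_{1}}\cdots v_{i_{j}}\phi$ have weight $V_{j}$. If they all vanish on $U$, then $U\subseteq S_{-}^{j}\otimes\ker\hat{\phi}(g)$ for a generic $g$, where the $v_{i}$ form a frame. This is impossible, because $U$ is $K$-stable and the $K$-translates of $\ker\hat{\phi}(g)$ intersect trivially. Multiplying a non-zero restriction to $U$ by $\epsilon$ proves part $(ii)$.
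\end{proof}

\subsection{Weight Changing Operators and Regular Eigenvalues}

From now on $V$ is irreducible. For any module $B$ we define the lowering operator $L^{j}:B[V]\to B[V_{j}]$ and the raising operator $R^{j}:B[V_{j}]\to B[V]$ by
\[(L^{j}f)(u\otimes v)=uf(v),\qquad(R^{j}h)(v)=\sum_{i_{1},\ldots,i_{j}}X_{i_{1}}\cdots X_{i_{j}}h(Y_{i_{1}}\cdots Y_{i_{j}}\otimes v).\]
On functions these are the Maa\ss--Shimura operators. The \emph{Laplacian} is $\Delta=R^{1}L^{1}=\sum_{i}X_{i}Y_{i}$. On the upper half-plane it is $\big(\partial_{\tau}+\frac{k-2}{2iy}\big)\circ4y^{2}\partial_{\overline{\tau}}$. As in \cite{Ze2}, the eigenvalue $\lambda$ refers to the equation $\Delta f=-\lambda f$. We write $B[V]_{\lambda}$ for the space of elements annihilated by a power of $\Delta+\lambda$, and similarly $\M_{V,\lambda}$ and $\QM_{V,\lambda}$.

By the Poincar\'{e}--Birkhoff--Witt theorem, a general invariant differential operator in weight $V$ has the form
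\begin{equation}
Pf=\sum xu\circ f\circ A,\qquad\sum x\otimes u\otimes A\in\bigoplus_{l=0}^{m}\big(S_{+}^{l}\otimes S_{-}^{l}\otimes\End V\big)^{K}. \label{invop}
\end{equation}
The degrees of $x$ and $u$ agree because $Z$ acts trivially on $\End V$.

The Casimir elements $C$ of $\g$ and $C_{\kk}$ of $\kk$ are related by
\[\tfrac{1}{2}C=\Delta+\Omega,\qquad\Omega=\tfrac{1}{2}\Big(C_{\kk}-\sum_{i}[X_{i},Y_{i}]\Big).\]
Here $\sum_{i}[X_{i},Y_{i}]$ is a positive multiple of $Z$, so $\Omega$ is central in $U(\kk)$. It acts on an irreducible weight $U$ by a scalar $\omega(U)$. We put
\[V_{j}^{\lambda}=\ker\big(\Omega-\omega(V)+\lambda\big)\subseteq V_{j},\qquad I_{\lambda}=\{j\in\mathbb{N}:V_{j}^{\lambda}\neq0\},\]
and extend maps on $V_{j}^{\lambda}$ to $V_{j}$ by zero on the other eigenspaces of $\Omega$. The set $I_{\lambda}$ is finite. Indeed, on $V_{j}$ the center of $\kk$ contributes to $\Omega$ a positive multiple of $j^{2}$ plus $O(j)$, and the contribution of $[\kk,\kk]$ is non-negative.

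For $u\in S_{-}^{j}$ and $x\in S_{+}^{j}$ define $\beta(u,x)\in U(\kk)$ by $ux\in\beta(u,x)+U(\g)\p_{-}$. The formula
\[\Theta_{j}(u\otimes v)=\sum_{i_{1},\ldots,i_{j}}\beta(u,X_{i_{1}}\cdots X_{i_{j}})\cdot(Y_{i_{1}}\cdots Y_{i_{j}}\otimes v)\]
defines a $K$-endomorphism of $V_{j}$, which therefore preserves $V_{j}^{\lambda}$.

\begin{defn}
The number $\lambda$ is \emph{regular} for $V$ if $\Theta_{j}$ is invertible on $V_{j}^{\lambda}$ for every $j\in I_{\lambda}$. Otherwise it is \emph{irregular}.
\end{defn}

The following lemma is an abstract form of the argument behind Shimura's structure theorem in \cite{Sh2}. We say that $f\in B[V]$ has \emph{degree} at most $j$ if $L^{j+1}f=0$.

\begin{lem}
Let $B$ be a module in which every element is annihilated by some $S_{-}^{j}$, and let $H\subseteq B$ be the subspace annihilated by $\p_{-}$.
\begin{enumerate}[$(i)$]
\item Every invariant operator acts locally finitely on $B[V]$.
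\item If $f\in B[V]_{\lambda}$ has degree at most $j$, then $L^{j}f\in H[V_{j}^{\lambda}]$, and $(\Delta+\lambda)f$ has degree at most $j-1$. In particular $(\Delta+\lambda)^{|I_{\lambda}|}$ annihilates $B[V]_{\lambda}$.
\item For $h\in H[V_{j}^{\lambda}]$ the element $R^{j}h$ has degree at most $j$, is annihilated by $\Delta+\lambda$, and satisfies $L^{j}R^{j}h=h\circ\Theta_{j}$.
\item If $\Theta_{j}$ is invertible on $V_{j}^{\lambda}$ for all $j\leq d$, then every element of $B[V]_{\lambda}$ of degree at most $d$ is uniquely of the form $\sum_{j\leq d}R^{j}h_{j}$ with $h_{j}\in H[V_{j}^{\lambda}]$.
\item For $j=\min I_{\lambda}$ the map $\Theta_{j}$ is invertible on $V_{j}^{\lambda}$. Hence $\lambda$ is regular whenever $|I_{\lambda}|\leq1$.
\end{enumerate} \label{nilp}
\end{lem}

\begin{proof}
The decomposition $U(\g)=S_{+}U(\kk)S_{-}$ and the grading by $Z$ give
\[S_{-}^{j}S_{+}^{l}S_{-}^{l}\subseteq U(\kk)S_{-}^{j}+U(\g)S_{-}^{j+1}.\]
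Hence an invariant operator $P$ preserves the elements $f$ of degree at most $j$, and for them $L^{j}Pf=(L^{j}f)\circ A_{j}$ with $A_{j}\in\End V_{j}$ independent of $f$. The characteristic polynomial of $A_{j}$, evaluated at $P$, thus maps these elements to ones of degree at most $j-1$. This proves part $(i)$.

For such $f$ the map $L^{j}f$ takes values in $H$, on which $C=2\Omega$. As $C$ is central, we get
\begin{equation}
L^{j}(\Delta+\lambda)f=(L^{j}f)\circ\big(\Omega-\omega(V)+\lambda\big). \label{LDelta}
\end{equation}
Since $\Omega$ is semisimple on $V_{j}$, part $(ii)$ follows. Its last assertion holds because the exact degree of a non-zero element of $B[V]_{\lambda}$ lies in $I_{\lambda}$.

In part $(iii)$, the element $\frac{1}{2}C$ acts by $\omega(V)-\lambda$ on the values of $h$, hence on those of $R^{j}h$. The other two assertions follow from $S_{-}^{j+1}S_{+}^{j}\subseteq U(\g)\p_{-}$ and from the definition of $\Theta_{j}$. For part $(iv)$ we must take $h_{d}=(L^{d}f)\circ\Theta_{d}^{-1}$, and then induction applies to $f-R^{d}h_{d}$.

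For part $(v)$, let $h$ be the projection of $V_{j}^{\lambda}$ onto the cokernel $U$ of $\Theta_{j}$ on that space. Take $B=U(\g)\otimes_{U(\kk+\p_{-})}U=S_{+}\otimes U$. By part $(iii)$ the eigenvector $R^{j}h$ has degree less than $\min I_{\lambda}$, so it vanishes by part $(ii)$. As $B$ is free over $S_{+}$, this forces $h=0$.
\end{proof}

\subsection{Scalar Weights}

Let $a$ and $2b$ be the multiplicities of the restricted roots $\frac{1}{2}(\gamma_{i}\pm\gamma_{j})$ and $\frac{1}{2}\gamma_{i}$, where $\gamma_{1}>\ldots>\gamma_{r}$ are the strongly orthogonal roots. A Siegel space has $a=1$ and $b=0$, a complex ball has $r=1$ and $b=n-1$, and a Lie ball has $r=2$, $a=n-2$, and $b=0$. By Schmid's theorem (see \cite{FK}), $S_{+}^{j}$ is the sum of the inequivalent irreducible representations $W_{\m}$ of highest weights $\sum_{i}m_{i}\gamma_{i}$. Here $\m=(m_{1},\ldots,m_{r})$ runs over the partitions of $j$ with at most $r$ parts. Dually $S_{-}^{j}=\bigoplus_{\m}W_{\m}^{*}$. We write $(i,l)\in\m$ if $1\leq l\leq m_{i}$, and $m_{l}'$ for the length of the $l$th column of $\m$.

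\begin{prop}
Let $V=\C_{k}$. The summand $W_{\m}^{*}\otimes\C_{k}$ of $V_{j}$ lies in $V_{j}^{\lambda}$ for
\[\lambda=\lambda_{\m}(k)=\sum_{i=1}^{r}m_{i}\big(k-1-b-a(r-i)-m_{i}\big),\]
and $\Theta_{j}$ acts on it by a non-zero constant, independent of $k$, times
\[\theta_{\m}(k)=\prod_{(i,l)\in\m}\Big(k-b-m_{i}-l-\frac{a}{2}(2r-i-m_{l}')\Big).\]
Thus $\lambda$ is irregular if and only if $\lambda=\lambda_{\m}(k)$ and $\theta_{\m}(k)=0$ for some $\m$. \label{scalar}
\end{prop}

\begin{proof}
Let $\delta$ be the half-sum of the positive roots of $\g$. If $U^{*}$ has highest weight $\mu$, then $\omega(U)=\frac{1}{2}\langle\mu,\mu+2\delta\rangle$. We apply this with $\mu=\sum_{i}m_{i}\gamma_{i}-k\chi$ and with $\mu=-k\chi$. The $\gamma_{i}$ are orthogonal long roots with $\langle\gamma_{i},\chi\rangle=1$ and $\langle\gamma_{i},\delta\rangle=1+b+a(r-i)$, which gives the first formula.

The second one is a translation of a theorem of Sahi and Zhang \cite[Section 4]{SZ}, with the roles of $\p_{\pm}$ interchanged. Let $D_{\m}$ be Shimura's operator, namely the component of $R^{j}L^{j}$ in $W_{\m}W_{\m}^{*}$. For $k\in-\mathbb{N}$ put $\alpha=\frac{b+1-k}{2}$ and $\varrho_{i}=\frac{a}{2}(r-i)+\alpha$. Let $B$ be the finite-dimensional simple module with $H=W_{\m}^{*}\otimes\C_{k}$. According to that reference, $B$ contains the weight $\C_{k}$, and $D_{\m}$ acts on it by $c_{\m}P_{\m}(\m+\varrho)$. Here $c_{\m}\neq0$ does not depend on $k$, and $P_{\m}$ is Okounkov's monic $BC$-type interpolation polynomial with parameters $\frac{a}{2}$ and $\alpha$. Okounkov's evaluation formula (see \cite{Kr}) reads
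\[P_{\m}(\m+\varrho)=\prod_{(i,l)\in\m}\big(m_{i}-l+1+\tfrac{a}{2}(m_{l}'-i)\big)\big(2\alpha+m_{i}+l-1+\tfrac{a}{2}(2r-i-m_{l}')\big),\]
which is a non-zero constant times $\theta_{\m}(k)$.

The weight $\C_{k}$ occurs once in $S_{+}\otimes H$. Hence $B[\C_{k}]$ is spanned by $R^{j}h$, where $h$ is the identity map of $H$. By part $(iii)$ of Lemma \ref{nilp}, the eigenvalue of $D_{\m}$ on $R^{j}h$ is the required eigenvalue of $\Theta_{j}$. The latter is a polynomial in $k$, so the formula holds for every $k\in\C$.
\end{proof}

On the upper half-plane $\lambda_{(j)}(k)=j(k-1-j)$, and $\theta_{(j)}$ vanishes at the integers between $j+1$ and $2j$. These are the eigenvalues and the delicate weights of \cite{Ze2}. On a Siegel space every eigenvalue is regular unless $k\in2+\frac{1}{2}\mathbb{N}$.

\section{Elliptic Operators and Their Eigenforms \label{Eig}}

We first treat an arbitrary elliptic equation, and then specialize to the two Laplacians.

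\subsection{Solutions of One Invariant Equation}

The terms with $l=m$ in Equation \eqref{invop} define the polynomial
\[\sigma(Y,X)=\sum x(Y)u(X)A\in\End V,\qquad Y\in\p_{-},\ X\in\p_{+},\]
whose determinant is $K_{\C}$-invariant. The principal symbol of $P$ at the real covector $X+\overline{X}$ is given by $\sigma(\overline{X},X)$, so $P$ is elliptic when this is invertible for every $X\neq0$. Fix a highest weight vector $e\in\p_{+}$.

\begin{defn}
The operator $P$ is \emph{weakly elliptic} if $\sigma(\overline{e},e)$ is invertible.
\end{defn}

Every non-zero polynomial in $\Delta$ is elliptic, hence weakly elliptic. The role of $e$ comes from the following fact: a $K_{\C}$-stable Zariski closed subset of $\p_{+}$ (resp. $\p_{-}$) that contains a non-zero vector contains $e$ (resp. $\overline{e}$). Indeed, such a set is a cone because of $Z$. By the Borel fixed point theorem it contains a line stable under any given Borel subgroup, and this line is unique because $\p_{\pm}$ is irreducible.

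\begin{lem}
If $x\in S_{+}$ does not vanish identically on the orbit $K_{\C}\overline{e}$, then it acts injectively on $N_{>0}=\bigoplus_{d\geq1}N_{d}$. \label{nonzerodiv}
\end{lem}

\begin{proof}
Otherwise $x$ is a zero divisor on the finitely generated $S_{+}$-module $M=S_{+}(N_{1}+\ldots+N_{d})$ for some $d$. It then lies in an associated prime $\mathfrak{q}$ of $M$, which is the annihilator of some $0\neq\nu\in M$. The connected group $K_{\C}$ permutes the finitely many associated primes, so it fixes each of them. The zero set of $\mathfrak{q}$ is therefore $K_{\C}$-stable, and by the assumption on $x$ it does not contain $\overline{e}$. Hence it is $\{0\}$, which means that $\p_{+}\nu=0$.

It follows that $U(\g)\nu=S_{-}U(\kk)\nu$ is finite-dimensional, and so is a sum of simple modules. Each of these contains a non-zero polynomial annihilated by $\p_{-}$, that is, a constant, and thus equals $\C$. This contradicts $\nu\in N_{>0}$.
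\end{proof}

The next lemma is the classical criterion for a system with constant coefficients to be of finite type (compare \cite{Sm}).

\begin{lem}
Let $M$ be an $S_{-}$-module in which no non-zero element is annihilated by $\p_{-}$. If a matrix over $S_{-}$ with $q$ columns has rank $q$ at every non-zero point of $\p_{+}$, then it acts injectively on $M^{q}$. \label{fintype}
\end{lem}

\begin{proof}
By Cramer's rule, the entries of a vector in the kernel are annihilated by all the $q\times q$ minors. These minors have no common zero outside the origin. By the Nullstellensatz, the ideal they generate contains $S_{-}^{j}$ for some $j$. An element of $M$ annihilated by $S_{-}^{j}$ vanishes, by induction on $j$.
\end{proof}

\begin{thm}
Let $P$ be a weakly elliptic invariant operator in weight $V$, and let $f\in\QM_{V}$. If $Pf=0$, or more generally if $Pf\in\M_{V}+\QM_{V}^{nh}$, then $f\in\M_{V}+\QM_{V}^{nh}$. \label{rigid}
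\end{thm}

\begin{proof}
Put $M=\A/\A^{nh}$. No non-zero element of $M$ is annihilated by $\p_{-}$. By Proposition \ref{tensor} we have
\[\QM_{V}\big/\big(\M_{V}+\QM_{V}^{nh}\big)=\big(M\otimes(N/\C)\big)[V],\]
and we must show that $P$ is injective on this space. Suppose that $F\neq0$ lies in the kernel, and let $F_{d}\in M\otimes\Hom(V,N_{d})$ be its top component. Note that $d\geq1$.

An element $u\in S_{-}^{l}$ acts on the tensor product as $u\otimes1$ plus terms that lower the grading of $N$. An element $x\in S_{+}^{l}$ acts as $1\otimes x$, which raises this grading by $l$, plus terms that raise it by less. The component of $PF=0$ of grade $d+m$ is therefore
\begin{equation}
\sum(u\otimes x)\circ F_{d}\circ A=0, \label{top}
\end{equation}
where the sum is over the terms of Equation \eqref{invop} with $l=m$.

We regard Equation \eqref{top} as the action on $F_{d}$ of a matrix over $S_{-}$. Its value at $X\in\p_{+}$ is the map
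\begin{equation}
\Hom(V,N_{d})\to\Hom(V,N_{d+m}),\qquad\varphi\mapsto\sum u(X)\,x\circ\varphi\circ A. \label{value}
\end{equation}
This map is in turn the action on $N_{d}^{\dim V}$ of a square matrix over $S_{+}$, whose determinant is the polynomial $\det\sigma(\cdot,X)$.

Let $X\neq0$. The closure of $K_{\C}X$ contains $e$, so $\det\sigma(\overline{e},\cdot)$ does not vanish identically on $K_{\C}X$. By invariance, $\det\sigma(\cdot,X)$ does not vanish identically on $K_{\C}\overline{e}$. Lemma \ref{nonzerodiv} shows that it acts injectively on $N_{d}$. Multiplying by the adjugate matrix, we deduce that the map in Equation \eqref{value} is injective. Lemma \ref{fintype} now gives $F_{d}=0$, a contradiction.
\end{proof}

\begin{cor}
If $f\in\QM_{V}$ is annihilated by a power of a weakly elliptic operator $P$, then $f=\phi+f'$, where $\phi\in\M_{V}$ and $f'\in\QM_{V}^{nh}$ are both annihilated by a power of $P$. \label{gensplit}
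\end{cor}

\begin{proof}
Repeated use of Theorem \ref{rigid} gives $f=\phi_{1}+f_{1}$ with $\phi_{1}$ modular and $f_{1}$ nearly holomorphic. By part $(i)$ of Lemma \ref{nilp} there are $t\in\mathbb{N}$ and a polynomial $q$ with $q(0)\neq0$ such that $P^{t}q(P)f_{1}=0$ and $P^{t}f=0$. Choose a polynomial $\pi(x)$ that is divisible by $q(x)$ and congruent to 1 modulo $x^{t}$. Then $f=\pi(P)f=\pi(P)\phi_{1}+\pi(P)f_{1}$, and $P^{t}$ annihilates the second summand, hence also the first.
\end{proof}

These two proofs use only that $\A$ is a module. They therefore apply equally to real-analytic forms, or to forms whose components have uniform moderate growth.

\begin{rmk}
The condition on the symbol is optimal in weight 0 on Siegel spaces. Let $\Gamma$ be a congruence subgroup for which a non-zero theta constant $\vartheta$ is modular, and let $\phi=|\hat{\vartheta}|^{2}$, a modular form of weight 0. The function $\hat{\vartheta}$ generates the even Weil representation, so $W_{\m}^{*}\phi=0$ exactly when $m_{2}>0$. Hence $\phi$ is not nearly holomorphic, and $\phi\epsilon$ is not in $\M_{V}+\QM_{V}^{nh}$. Among the invariants in the spaces $W_{\m}\otimes W_{\m}^{*}$ of a given degree, only the one with $m_{2}=0$ is non-zero at $(\overline{e},e)$. Every invariant symbol vanishing at $(\overline{e},e)$ is thus the symbol of an operator that annihilates $\phi\epsilon$. The irreducibility of $\D$ is needed as well, as the product of $E_{2}(\tau_{1})$ with a Maa\ss\ cusp form in $\tau_{2}$ shows. \label{sharp}
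\end{rmk}

\subsection{Eigenforms of the First Laplacian}

We now define lifts that exist for every eigenvalue. For $h\in\QM_{V_{j}}$ let $\xi^{j}h\in\QM_{V}$ be the form whose lift to $G$ is $v\mapsto\frac{1}{j!}\hat{h}(g)\big(\xi(g)^{j}\otimes v\big)$. If $h$ is holomorphic, then $\xi^{j}h$ has degree at most $j$ and $L^{j}(\xi^{j}h)=h$. Choose a polynomial $\pi_{j}(x)$ that is congruent to 1 modulo $(x+\lambda)^{j+1}$, and is divisible by $(x+\mu)^{j+1}$ for every $\mu\neq\lambda$ such that $V_{i}^{\mu}\neq0$ for some $i\leq j$. For holomorphic $h$ of weight $V_{j}^{\lambda}$ we put
\[\E_{j}h=\pi_{j}(\Delta)(\xi^{j}h).\]
By Equation \eqref{LDelta}, on forms of degree at most $j$ the operator $\pi_{j}(\Delta)$ is the projection onto the generalized eigenspace of $\lambda$. Hence $\E_{j}h$ lies in $\QM_{V,\lambda}$, has degree at most $j$, and satisfies $L^{j}\E_{j}h=h$.

\begin{thm}
Let $V$ be an irreducible weight, and let $\lambda\in\C$.
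\begin{enumerate}[$(i)$]
\item We have
\[\QM_{V,\lambda}=\M_{V,\lambda}+\bigoplus_{j\in I_{\lambda}}\E_{j}\QM_{V_{j}^{\lambda}}^{hol}.\]
In particular, if $I_{\lambda}$ is empty then all the generalized eigenforms are modular.
\item If $\lambda$ is regular, then for every $t\geq1$ the quasi-modular solutions of $(\Delta+\lambda)^{t}f=0$ are exactly the forms
\[f=\phi+\sum_{j\in I_{\lambda}}R^{j}h_{j},\qquad\phi\in\M_{V},\quad(\Delta+\lambda)^{t}\phi=0,\quad h_{j}\in\QM_{V_{j}^{\lambda}}^{hol}.\]
\item In the singular class, assume that $\M_{V}^{hol}\neq0$. Then a non-modular eigenform with eigenvalue $\lambda$ exists if and only if $I_{\lambda}$ is not empty. Moreover, the description in part $(ii)$ holds for all $t$ if and only if $\lambda$ is regular.
\end{enumerate} \label{main}
\end{thm}

\begin{proof}
Put $B=\A^{nh}\otimes N$. Corollary \ref{gensplit} gives $\QM_{V,\lambda}=\M_{V,\lambda}+B[V]_{\lambda}$. If $f\in B[V]_{\lambda}$ has degree at most $j$, then $L^{j}f$ is holomorphic of weight $V_{j}^{\lambda}$ by Lemma \ref{nilp}, and $f-\E_{j}L^{j}f$ has smaller degree. Induction on $j$ proves part $(i)$, and the sum over $j$ is direct because $L^{j}\E_{j}$ is the identity. For regular $\lambda$, parts $(iii)$ and $(iv)$ of that lemma show that $B[V]_{\lambda}$ consists of the sums $\sum_{j}R^{j}h_{j}$ and is annihilated by $\Delta+\lambda$. This proves part $(ii)$.

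For part $(iii)$, first let $j=\min I_{\lambda}$, and take a non-modular meromorphic $h$ of weight $V_{j}^{\lambda}$ from Lemma \ref{exist}. The eigenform $R^{j}h$ is not modular, since $L^{j}R^{j}h=h\circ\Theta_{j}$ and $\Theta_{j}$ is invertible on $V_{j}^{\lambda}$ by part $(v)$ of Lemma \ref{nilp}.

Now let $\lambda$ be irregular, and let $j$ be the largest index for which $\Theta_{j}$ has a non-zero kernel $U$ in $V_{j}^{\lambda}$. By Lemma \ref{exist} there is a meromorphic $h$ of weight $V_{j}^{\lambda}$ whose restriction to $U$ is not modular. Suppose that $\E_{j}h=\phi+\sum_{i}R^{i}h_{i}$ as in part $(ii)$. Applying $L^{i}$ for $i>j$ in decreasing order, we find that $h_{i}\circ\Theta_{i}$, and hence $h_{i}$, is modular for every such $i$. Applying $L^{j}$ then shows that $h-h_{j}\circ\Theta_{j}$ is modular. Its restriction to $U$ is that of $h$, a contradiction.
\end{proof}

\subsection{True Eigenforms with Irregular Eigenvalues}

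On the upper half-plane, \cite{Ze2} shows that the case $t=1$ of part $(ii)$ of Theorem \ref{main} holds in the singular class for irregular eigenvalues too. This is special to dimension 1.

\begin{thm}
Let $n\geq2$, let $\rho$ be trivial, and let $V$ be an irreducible constituent of $\bigwedge^{2}\p_{+}$. Then there is $f\in\QM_{V}$ in the singular class with $\Delta f=0$ that is not the sum of a modular form and forms $R^{j}h_{j}$ with $h_{j}$ meromorphic and quasi-modular. \label{counter}
\end{thm}

\begin{proof}
With $\epsilon$ as in Lemma \ref{exist}, let $f$ be the restriction to $V$ of the map
\[X\wedge X'\mapsto\langle X,\xi\rangle X'\hat{\epsilon}-\langle X',\xi\rangle X\hat{\epsilon}.\]
As $\epsilon$ is meromorphic of weight 0, we have $YX\hat{\epsilon}=0$ for $Y\in\p_{-}$. Hence
\[Yf(X\wedge X')=\big(\langle X,Y\rangle X'-\langle X',Y\rangle X\big)\hat{\epsilon},\]
and $\Delta f(X\wedge X')=(XX'-X'X)\hat{\epsilon}=0$. The contractions of $V$ with $\p_{-}$ span $\p_{+}$, by irreducibility. The values of $L^{1}f$ therefore span $\p_{+}\hat{\epsilon}$. For $X\neq0$ the element $X\hat{\epsilon}$ has a non-zero component in $\A\otimes N_{2}$, by Lemma \ref{nonzerodiv} and the fact that $K_{\C}\overline{e}$ spans $\p_{-}$. Thus $L^{1}f$ is not modular.

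Suppose that $f$ is a modular form plus terms $R^{j}h$, where each $h$ is meromorphic and factors through an irreducible quotient $U$ of $V_{j}$. The center of $U(\g)$ acts on such a term by the character $\chi_{U}$ with which it acts on $U(\g)\otimes_{U(\kk+\p_{-})}U$. By Kostant's theorem \cite{Ks}, $\chi_{U}$ equals the character $\chi_{\C}$ of the trivial module if and only if $U$ occurs in the exterior algebra of $\p_{+}$. Take a central element $\zeta$ with $\chi_{\C}(\zeta)=0$, and with $\chi_{U}(\zeta)=1$ for the finitely many other characters that occur. Then $\zeta$ annihilates $\hat{\epsilon}$, hence $L^{1}f$. It follows that $\zeta f$ is meromorphic of weight $V$, and so $\zeta^{2}f=0$. After applying $1-\zeta^{2}$, we may assume that every $U$ occurs in the exterior algebra. The action of $Z$ then gives $U\subseteq\bigwedge^{2-j}\p_{+}$.

The root spaces in $\p_{+}$ are one-dimensional, so $\p_{+}\otimes\p_{+}$ is multiplicity free. Every $K$-map $V\to\p_{+}\otimes\p_{+}$ thus takes values in the antisymmetric tensors. A term with $j=2$ factors through a $K$-map $V\to S_{+}^{2}$, and so vanishes. A term with $j=1$ factors through $X\wedge X'\mapsto Xh(X')-X'h(X)$, with $h$ meromorphic of weight $\p_{+}$. It is meromorphic, because
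\[Y\big(Xh(X')-X'h(X)\big)=h\big([[Y,X],X']-[[Y,X'],X]\big)=0.\]
The terms with $j=0$ are meromorphic too. Hence $L^{1}f$ is modular, a contradiction.
\end{proof}

On the ball of dimension 2 the weight in Theorem \ref{counter} is the scalar weight 3. What does extend to irregular eigenvalues, in the following two situations, is the decomposition into two true eigenforms.

\begin{thm}
Let $V$ be an irreducible weight.
\begin{enumerate}[$(i)$]
\item Let $\D$ be a complex ball or a Lie ball of odd dimension, and work in the singular class. If $P$ is weakly elliptic, then every quasi-modular solution of $Pf=0$ is the sum of a modular solution and a nearly meromorphic quasi-modular solution.
\item Let $\D$ be any irreducible domain, let $\Gamma\backslash\D$ be compact, let $V$ and $\rho$ be unitary, and work in the smooth class. Then every quasi-modular eigenform of $\Delta$ is the sum of a modular eigenform and a nearly holomorphic one. Moreover, the eigenforms of all depths and eigenvalues together span a finite-dimensional subspace of $\QM_{V}/\M_{V}$.
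\end{enumerate} \label{split}
\end{thm}

\begin{proof}
We use the following formula of Faraut and Kor\'{a}nyi \cite{FK}. If a vector $v$ of weight $\C_{k}$ is annihilated by $\p_{-}$, then for $x\in W_{\m}$ and $u\in W_{\m}^{*}$ we have
\[uxv=(k)_{\m}(u,x)v,\qquad(k)_{\m}=\prod_{(i,l)\in\m}\big(k+l-1-\tfrac{a}{2}(i-1)\big),\]
where $(u,x)$ is a non-degenerate pairing independent of $k$. In part $(i)$ either $r=1$, or $r=2$ and $a$ is odd. Hence $(k)_{\m}$ has a simple zero at $k=0$ for every $\m\neq0$. Taking $v=e^{k\psi_{0}}$ and differentiating at $k=0$, we find that $x\mapsto x\psi_{0}$ is injective on every such $W_{\m}$. These representations are inequivalent, so this map is a bijection from $S_{+}^{d}$ onto $N_{d}$ for each $d\geq1$.

Both functions in Equation \eqref{psi} are annihilated by the left ideal $\mathcal{I}$ generated by $\p_{-}$, $\ker\chi$, and $\g\kk$. The quotient $U(\g)\g/\mathcal{I}$ is spanned by $Z$ and the $S_{+}^{d}$ with $d\geq1$, and $Z\psi_{0}=Z\psi=\chi(Z)\neq0$. Therefore $u\mapsto u\psi_{0}$ identifies this quotient with $N$. It follows that $\iota(u\psi_{0})=u\psi$ defines a homomorphism of modules from $N$ to $\Gamma$-invariant functions, with $\iota(1)=1$. Its values are nearly meromorphic. The map
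\[\Pi:\A\otimes N\to\A,\qquad\Pi(\phi\otimes\nu)=\phi\cdot\iota(\nu),\]
is thus a projection of modules that takes $\A^{nh}\otimes N$ into $\A^{nh}$. If $Pf=0$, then $\Pi f$ and $f-\Pi f$ are solutions too. The first is modular. The second is nearly meromorphic by Theorem \ref{rigid}, since $1-\Pi$ annihilates modular forms.

In part $(ii)$ we can take $Y_{i}=\overline{X}_{i}$, so that $-Y_{i}$ is adjoint to $X_{i}$ for the Petersson product. Then $\Delta$ is symmetric on $\M_{V}$. The modular summand in Corollary \ref{gensplit} is therefore an eigenform, and so is the other summand.

It remains to see that $\QM_{V}^{nh}$ is finite-dimensional. A holomorphic modular form $\phi$ satisfies $\sum_{i}\|X_{i}\phi\|^{2}=\big(\sum_{i}[X_{i},Y_{i}]\phi,\phi\big)$, so it vanishes if $Z$ acts on its weight by a negative number. Now $\QM_{V}^{nh}=\bigoplus_{d}\A^{nh}[V_{d}]$, and the maps $L^{j}$ embed the graded pieces of the degree filtration of $\A^{nh}[V_{d}]$ into the spaces of holomorphic modular forms of weights $S_{-}^{j}\otimes V_{d}$. These spaces are finite-dimensional, and they vanish for large $j+d$.
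\end{proof}

\begin{rmk}
Part $(i)$ recovers the theorem of \cite{Ze2} in all weights. Let $n=1$ and $j=\min I_{\lambda}$, let $f$ be an eigenform, and put $f'=f-\Pi f$. The form $Y^{j}f'$ is harmonic, that is, $XY^{j+1}f'=0$. Lemma \ref{nonzerodiv}, applied to top components, shows that $X$ is injective on $\ker\Pi\cong\A\otimes(N/\C)$. Hence $f'$ has degree at most $j$, and $f'=R^{j}h$ with $h$ meromorphic by parts $(iv)$ and $(v)$ of Lemma \ref{nilp}.
\end{rmk}

\begin{rmk}
Without poles and without unitarity, the powers of $P$ in Corollary \ref{gensplit} cannot be avoided. Let $\Gamma$ uniformize a compact Riemann surface of genus at least 2. The push-forward of the area measure to the Jacobian is singular, so it has a non-zero Fourier coefficient at some non-trivial character. The pull-back of this character is $\overline{h}/h$, where $h=\exp\int\alpha$ for a holomorphic differential $\alpha\neq0$. Thus $h$ and $\overline{h}$ have the same multiplier $\rho\neq1$, and $\mu\overline{h}/h$ has mean value 1 for some constant $\mu$.

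The image of $L=4y^{2}\partial_{\overline{\tau}}$ on smooth modular forms of weight 2 and trivial multiplier consists of the functions of mean value 0. Take such a form $\varphi$ with $L\varphi=\mu\overline{h}/h-1$, and put $f=h\big(\varphi+\frac{1}{-2iy}\big)$. Then $Lf=\mu\overline{h}$, so that $\Delta f=0$. Suppose that $f=\phi+f'$, with $\phi$ modular and $f'$ nearly holomorphic and harmonic. The form $Lf'=\mu\overline{h}-L\phi$ is nearly holomorphic and anti-holomorphic, hence constant, and it vanishes because $\rho\neq1$. But then $L(\phi/h)$ has mean value 1, which is impossible. \label{nopoles}
\end{rmk}

\subsection{Eigenforms of the Second Laplacian}

The other $\mathfrak{sl}_{2}$-triple of \cite{Ze2} also extends to an action of $\g$. The map $(z,\kappa,\eta)\mapsto e^{z}\kappa e^{\eta}$ from $\D\times K_{\C}\times\p_{-}$ to $G_{\C}$ is locally biholomorphic. Hence the left invariant holomorphic vector fields act on functions on this manifold, and they commute with the left action of $\Gamma$ through $c\gamma c^{-1}$. Let $B'$ consist of the $\rho$-equivariant functions that are finite sums of products of a function of $z$ in our class, a matrix coefficient of a weight in $\kappa$, and a polynomial in $\eta$. The coefficients of the vector fields are polynomials in $\eta$ and $\Ad\kappa$, so $B'$ is a module.

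An element of $B'[V]$ has the form $e^{z}e^{-T}\kappa\mapsto\Phi(z,T)\kappa$. Its value at $cge^{-\eta}$ is the function $F(g,\eta)$ of Equation \eqref{FPhi}. Proposition \ref{tensor} therefore identifies $B'[V]$ with $\QM_{V}$, through $f(z)=\Phi(z,0)$. In this module $X\in\p_{+}$ sends $f$ to its holomorphic derivative in the direction $X$, and $Y\in\p_{-}$ sends it to minus the derivative of $\Phi$ at $T=0$ in the direction $Y$. The raising operator $R^{j}$ thus becomes a holomorphic operator $\partial^{j}$ with constant coefficients. In the coordinates given by the $X_{i}$ and the $Y_{i}$, the Laplacian becomes
\[\Delta'f=-\sum_{i}\frac{\partial^{2}\Phi}{\partial z_{i}\partial T_{i}}(z,0).\]
For $n=1$ this is the second Laplacian of \cite{Ze2}. For a modular form $\phi$ of weight $V_{j}^{\lambda}$ we put $\E_{j}'\phi=(-1)^{j}\pi_{j}(\Delta')(\xi^{j}\phi)$.

\begin{prop}
The space $\QM_{V}$ is the direct sum of the generalized eigenspaces of $\Delta'$, and the one of $\lambda$ is $\bigoplus_{j\in I_{\lambda}}\E_{j}'\M_{V_{j}^{\lambda}}$. If $\lambda$ is regular, then this space consists of eigenforms and equals $\bigoplus_{j\in I_{\lambda}}\partial^{j}\M_{V_{j}^{\lambda}}$.
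\end{prop}

\begin{proof}
In $B'$ an element $Y\in\p_{-}$ acts on $F(g,\eta)$ as $-\partial_{Y}$ in the variable $\eta$. Hence Lemma \ref{nilp} applies to $B'$, with the depth as the degree and the modular forms as the vectors annihilated by $\p_{-}$. Moreover, $L^{j}\E_{j}'\phi=\phi$ in this module. The first assertion follows from parts $(i)$ and $(ii)$ of that lemma by induction on the depth, as in the proof of Theorem \ref{main}. The second follows from parts $(iii)$ and $(iv)$.
\end{proof}

\end{document}
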